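\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vs}{\mathbf s}
\newcommand{\eps}{\varepsilon}
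\newcommand{\ow}{\overline w}
\newcommand{\tw}{\widetilde w}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\MP}{\mathrm{MP}}

\begin{document}

\title{\large\bf Convergence of the spatial Lambda-Fleming-Viot process\\
with fluctuating selection in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population of two genetic types, spread across $\IR^d$, in which
the direction of selection is set by a rapidly changing random environment.
Biswas, Etheridge and Klimek showed that the limit points of a rescaled
Lambda-Fleming-Viot model of such a population solve a stochastic p.d.e. In one
dimension, where genetic drift survives alongside the environmental noise, they
left uniqueness of the limit, and hence convergence, open.

We prove uniqueness in law, and convergence, in every dimension. Their exponent
for the strength of selection, previously confined to $(0,1/6)$, may be taken
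up to $2/3$, beyond which the model is not defined, and the environment need
only be measurable. We also let the law of the environment vary with the
scaling, and determine all the limits that can then arise. The balancing
selection in the limit turns out to depend on correlations at a scale that the
limiting noise does not see, and can persist when that noise disappears.
Uniqueness is obtained from bounds on three functional derivatives, in a norm
that is contracted by the neutral dynamics.

\medskip
\noindent{\bf MSC 2020 Subject Classification:} Primary: 60H15, 60J25, 92D15.
Secondary: 60F17, 60G57, 60K37.
\end{abstract}

\tableofcontents

\section{Introduction}

An allele that is favoured in one season may be at a disadvantage in the next.
If such reversals are frequent and balanced, their net effect is to push allele
frequencies towards intermediate values, while genetic drift pushes them towards
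zero or one. To study this competition in a spatial continuum, \citet{BEK}
introduced the spatial Lambda-Fleming-Viot process with fluctuating selection
(SLFVFS). They speed up time by $n$, shrink space by $n^{1/3}$, give
reproduction events an impact of order $n^{-1/3}$, take selection of order
$n^{\alpha-2/3}$, and resample the environment at rate $n^{2\alpha}$. Their main
theorem states that the rescaled allele frequencies are tight and that every
limit point solves the martingale problem for
\begin{multline}\label{spde}
\dd w=\big\{\nu\Delta w+c^2\,h\,w(1-w)(1-2w)\big\}\dd t\\
+\sqrt2\,c\,w(1-w)W(\dd t,\dd x)+\sqrt{\gamma w(1-w)}\,\mathcal W(\dd t,\dd x),
\end{multline}
with $h\equiv1$. Here $W$ is white in time and has the spatial covariance
$g(x,y)$ of the environment, and $\mathcal W$ is an independent space-time white
noise, representing genetic drift. The constant $\gamma$ is positive if $d=1$ and
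zero if $d\ge2$.

That theorem has three limitations. First, uniqueness of the limit is proved
only for $d\geq2$, so convergence is not established in the one dimension in which
the two sources of randomness compete. Second, $\alpha$ must lie in $(0,1/6)$.
Third, the law of the rescaled environment is fixed, and must satisfy
$|g(x,x)-g(x,y)|\le C|x-y|$. This excludes a sharp boundary between two
habitats, as used in the simulations of that paper, and also any environment whose
correlation length is short on the macroscopic scale.

Our main result, Theorem~\ref{main}, removes all three. The martingale problem
for~\eqref{spde} is well posed in every dimension and the rescaled SLFVFS
converges to its solution. The environment may be resampled at any rate that tends
to infinity, provided that the matching selection coefficient, which is a
probability, does not exceed one. This covers every $\alpha\in(0,2/3)$, and
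$\alpha=2/3$ whenever the model makes sense. No regularity is asked of the
environment, and its law may depend on $n$. The coefficient $h=h(x)$
in~\eqref{spde} is then no longer determined by $g$. It records the correlation of
the environment over the distance travelled by an ancestral lineage between two
environmental changes. Proposition~\ref{possible} identifies exactly which pairs
$(g,h)$ occur.

There are two main steps. To identify the limit, we correct the usual test
functions by a term built from the heterozygosity of the neutral model, which
cancels the fast part of the generator exactly. To prove uniqueness, we measure a
polynomial function of $w$ by the masses of measures that dominate its first
three derivatives. The neutral evolution does not increase this norm, and the
environment increases it at a bounded rate, whatever the degree of the polynomial.

The paper is organised in the following way. Section~\ref{background} reviews
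related work. In Section~\ref{results} we define the model and state the scaling
result, and in Section~\ref{limits} we describe the limits that can occur. The main
theorem is proved in Section~\ref{proof}. Two technical estimates are deferred to
the appendices.

\section{Background}\label{background}

The spatial Lambda-Fleming-Viot process is due to \citet{Eth08} and \citet{BEV}.
For selection of fixed direction, \citet{EVY} obtained the Fisher-KPP equation as
a scaling limit, with Wright-Fisher noise when $d=1$. For the biological
motivation behind fluctuating selection we refer to \citet[Section~2]{BEK}, the
work closest to ours. Later papers have looked at other regimes. \citet{CK} follow
a rare allele and obtain super-Brownian motion in a random environment, a process
for which \citet{Myt} had proved uniqueness by exploiting its branching structure.
\citet{KR} consider an environment that is rough in space but constant in time.

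When $d\ge2$, the coefficients of~\eqref{spde} are Lipschitz on $[0,1]$, and
\citet{BEK} deduce uniqueness from \citet{RS}. When $d=1$, the square root
prevents this. Without the environmental noise, uniqueness in law follows from the
moment duality of \citet{Shi}, which has been extended by \citet{AT} and
\citet{BMS}, and to measurable drifts by \citet{KT}. These results concern equations
driven by space-time white noise alone. The coloured noise in~\eqref{spde}
contributes of the order of $k^2$ terms, of both signs, to the equation for the
$k$th moment, and \citet[Section~5]{BEK} explain why the natural attempt at a
duality then fails.

Our argument is instead an infinite-dimensional relative of that of
\citet{Eth76}, who proved uniqueness for Wright-Fisher diffusions by bounding the
derivatives of their semigroups. Derivative estimates, for lattice approximations,
have also been used recently by \citet{LXY} for a heat equation with
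density-dependent branching noise. Their equation has no coloured noise, and its
noise coefficient vanishes only at zero. To bound derivatives under the neutral
dynamics we attach labels to parts of the population, which is the device of
tracers from \citet{HN} and \citet{DF}.

The use of corrected test functions goes back to \citet{Kur}, and defining the
correction through an integrated conditional expectation is in the spirit of
\citet{Kus}. As in \citet{MT}, \citet{EVY} and \citet{BEK}, spatial regularity is
obtained by testing against a transition density.

\section{Definition and scaling of the SLFVFS}\label{results}

\subsection{The model}

Let $\cU$ be the set of Borel functions $w:\IR^d\to[0,1]$, where $w(x)$ is the
proportion of type $a$ at $x$ and $1-w(x)$ that of type $A$. Write
$\la w,f\ra=\int wf\,\dd x$. Identifying functions that agree almost everywhere,
and using the weak-$*$ topology of $L^\infty$, we obtain a compact metrisable
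space $\cM$. This is the state space of \citet{BEK}, described through densities.
Throughout,
\[
b(v)=v(1-v),\qquad\text{so that}\qquad bb'(v)=v(1-v)(1-2v).
\]
By a \emph{centred field} we mean a jointly measurable random field $\xi$ on
$\IR^d$, with values in $[-1,1]$, such that $\IE[\xi(x)]=0$ for all $x$. Its
covariance is $\IE[\xi(x)\xi(y)]$.

We define the model directly in rescaled units. Fix $R,\bar u,\vs>0$ and a
sequence $\lambda_n\to\infty$, and set
\begin{equation}\label{scaling}
\eps=n^{-1/3},\qquad u_n=\bar u\eps,\qquad \vs_n=\vs\,\eps^2\sqrt{\lambda_n}.
\end{equation}
We take $n$ large enough that $u_n<1\le\lambda_n$, and assume that $\vs_n\le1$. Let
$B_n(z)$ be the ball of radius $\eps R$ about $z$, let $Kf(z)$ be the average of
$f$ over $B_n(z)$, and write $\ow=Kw$.

\begin{definition}[Rescaled SLFVFS]\label{model}
Let $\xi_n$ be a centred field. The environment $\zeta_t$ starts as a copy of
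$\xi_n$ and is replaced by an independent copy at the points of a Poisson process
of rate $\lambda_n$. Reproduction events $(t,z)$ form a Poisson point process of
intensity $\eps^{-3-d}\dd t\,\dd z$. The environment, the events and the initial
state $w^n_0$ are independent. At an event $(t,z)$, the current state $w=w^n_{t-}$
is replaced by one of
\[
\theta_z^+w=w+u_n\ind_{B_n(z)}(1-w),\qquad \theta_z^-w=w-u_n\ind_{B_n(z)}w,
\]
the first being chosen with probability
\begin{equation}\label{parent}
\mathsf p(z)=\ow(z)-\vs_n\zeta_t(z)\,b(\ow(z)).
\end{equation}
\end{definition}

One can realise~\eqref{parent} as follows. With probability $1-\vs_n|\zeta_t(z)|$,
offspring take the type of one parent sampled uniformly from $B_n(z)$. Otherwise two
potential parents are sampled, and if their types differ then $A$ prevails when
$\zeta_t(z)>0$ and $a$ prevails when $\zeta_t(z)<0$. Thus, for fields with values
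$\pm1$, this is the process in the main theorem of \citet{BEK}. Each site is
covered by events at a bounded rate and each event has at most two potential
parents, so $w^n_t(y)$ is determined by finitely many events. This provides a
construction of the process.

\subsection{Scaling the SLFVFS}

Let $V_R$ be the volume of a ball of radius $R$, and put
\[
\kappa=\bar uV_R,\qquad \nu=\frac{\kappa R^2}{d+2},\qquad c=\kappa\vs,\qquad
\gamma=\kappa^2\ind_{\{d=1\}}.
\]
In the notation of \citet{BEK}, $\nu=\bar u\Gamma_R/2$. We interpret~\eqref{spde}
through its martingale problem, which any $[0,1]$-valued weak solution satisfies.

\begin{definition}
Let $g$ and $h$ be bounded and measurable on $\IR^{2d}$ and $\IR^d$ respectively.
For $f\in C_c^\infty(\IR^d)$, set
\begin{align*}
\beta_f(w)&=c^2\la h\,bb'(w),f\ra,\\
\sigma_f(w)&=2c^2\iint g(x,y)b(w(x))b(w(y))f(x)f(y)\,\dd x\,\dd y
+\gamma\la b(w),f^2\ra .
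\end{align*}
A continuous $\cM$-valued process $w$ solves $\MP(g,h)$ if, for every such $f$,
\[
\la w_t,f\ra-\la w_0,f\ra-\int_0^t\big\{\la w_r,\nu\Delta f\ra+\beta_f(w_r)\big\}\dd r
\]
is a martingale with quadratic variation $\int_0^t\sigma_f(w_r)\dd r$.
\end{definition}

A neutral ancestral lineage performs the random walk with generator
$\cA_n=\kappa\eps^{-2}(K^2-I)$. Let $P^n_t=e^{t\cA_n}$, let $k_t$ be the convolution
kernel of $KP^n_t$, and define
\[
\rho_n=\int_0^\infty\lambda_ne^{-\lambda_nv}Kk_v\,\dd v,\qquad
\ell_n=\big(\eps^2+\lambda_n^{-1}\big)^{1/2}.
\]
Then $\rho_n$ is a symmetric probability density with second moment
$O(\ell_n^2)$. We shall see that the environment enters the limit only through
\begin{equation}\label{gnhn}
g_n(x,y)=\IE[\xi_n(x)\xi_n(y)],\qquad h_n(x)=\int g_n(x,y)\rho_n(x-y)\,\dd y .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge1$, and let $\lambda_n\to\infty$ with $\vs_n\le1$. Suppose that $w^n_0$
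converges in law to $w_0$ in $\cM$, and that
\begin{equation}\label{weakstar}
g_n\to g\ \text{ weak-$*$ in }L^\infty(\IR^{2d}),\qquad
h_n\to h\ \text{ weak-$*$ in }L^\infty(\IR^d).
\end{equation}
Then $\MP(g,h)$ has a solution started from the law of $w_0$, and this solution is
unique in law. Both $w^n$ and $\ow^n$ converge to it in law in
$D([0,\infty),\cM)$.
\end{theorem}

Since $|g_n|,|h_n|\le1$, every sequence of environments
satisfies~\eqref{weakstar} along a subsequence. In the setting of \citet{BEK} it
holds automatically.

\begin{corollary}\label{fixed}
Let $\xi_n=\xi$ be any centred field with values $\pm1$, and let $g$ be its
covariance. Take $\lambda_n=n^{2\alpha}$, so that $\vs_n=\vs n^{\alpha-2/3}$, where
$\alpha\in(0,2/3)$, or $\alpha=2/3$ and $\vs\le1$. If the initial states converge in
law then, in every dimension, $\ow^n$ converges in law to the unique solution of
$\MP(g,1)$ with the limiting initial law.
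\end{corollary}

\begin{proof}
Since $\rho_n$ is an approximate identity, $\rho_n*\xi\to\xi$ in $L^1_{loc}$ for each
realisation of $\xi$. By bounded convergence,
$h_n=\IE[\xi\,(\rho_n*\xi)]\to\IE[\xi^2]=1$ in $L^1_{loc}$.
\end{proof}

\section{The possible limits}\label{limits}

Theorem~\ref{main} reduces the description of all the limits of the SLFVFS under
the scaling~\eqref{scaling} to a question about the environment alone, which we
now answer.

\begin{proposition}\label{possible}
Fix $\lambda_n\to\infty$.
\begin{enumerate}
\item If~\eqref{weakstar} holds, then $g$ is almost everywhere equal to the
covariance of a centred field $\xi$, and
\begin{equation}\label{range}
\IE[\xi(x)^2]\le h(x)\le1\qquad\text{for almost every }x.
\end{equation}
\item If $\xi$ is a centred field with covariance $g$ and $h$ is a measurable
function satisfying~\eqref{range}, then there are centred fields $\xi_n$ with
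values $\pm1$ for which~\eqref{weakstar} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The unit ball of $L^\infty$ is compact and metrisable in the weak-$*$ topology,
so along a subsequence $\xi_n$ converges in law to some $\xi$. Taking the upper
limit of averages over shrinking balls gives a jointly measurable version. The
first two moments of $\la\xi_n,f\ra$ converge for $f\in L^1$, so, after a change on a
null set, $\xi$ is a centred field with covariance $g$.

Clearly $h\le1$. For $\phi\in C_c^\infty$, Plancherel's theorem gives
\[
\la h_n,\phi^2\ra+O(\ell_n)=\IE\la\phi\xi_n,\rho_n*(\phi\xi_n)\ra
=(2\pi)^{-d}\int\widehat\rho_n(\omega)\,\IE\big|\widehat{\phi\xi_n}(\omega)\big|^2\dd\omega .
\]
Here $\widehat\rho_n\ge0$, because $\rho_n$ is a mixture of the kernels of even powers
of $K$, and $\widehat\rho_n\to1$ pointwise. By~\eqref{weakstar},
$\IE|\widehat{\phi\xi_n}(\omega)|^2\to\IE|\widehat{\phi\xi}(\omega)|^2$. Fatou's lemma
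now yields $\la h,\phi^2\ra\ge\IE\la\xi^2,\phi^2\ra$, and~\eqref{range} follows.

2. Write $h=\vartheta+(1-\vartheta)\IE[\xi^2]$ with $\vartheta\in\cU$. Tile $\IR^d$ by
large cubes of side $\sqrt{\ell_n}$, and tile each of these by small cubes of side at
most $\eps^2$. Let $\xi^\flat$ and $\vartheta^\flat$ be obtained by averaging $\xi$ and
$\vartheta$ over the large cubes. They converge to $\xi$ and $\vartheta$ in $L^1_{loc}$.

Given $\xi$, define $\xi_n$ independently on each large cube. With probability
$\vartheta^\flat$, the whole cube receives one random sign of mean $\xi^\flat$.
Otherwise its small cubes receive independent signs, each of mean $\xi^\flat$. If $x$
and $y$ lie in different large cubes then $g_n(x,y)=\IE[\xi^\flat(x)\xi^\flat(y)]$, so
$g_n\to g$ in $L^1_{loc}$. If they lie in the same large cube but in different small
cubes, then
\[
g_n(x,y)=\vartheta^\flat(x)+(1-\vartheta^\flat(x))\IE[\xi^\flat(x)^2].
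\]
As $\rho_n\le C\eps^{-d}$, the density $\rho_n(x-\cdot)$ gives mass $O(\eps^d)$ to the
small cube containing $x$. Its mass outside the large cube containing $x$, averaged
over $x$ in that cube, is $O(\sqrt{\ell_n})$. Hence $h_n\to h$ in $L^1_{loc}$.
\end{proof}

The simplest way to separate $h$ from $g$ is to shrink the correlation length.

\begin{corollary}\label{short}
Let $\xi$ be a centred field with values $\pm1$ and covariance $g^0(x-y)$, where
$g^0$ is continuous and vanishes at infinity. Let $\xi_n(x)=\xi(x/L_n)$ with
$L_n\to0$. Then~\eqref{weakstar} holds with $(g,h)=(0,1)$ if $L_n/\ell_n\to\infty$,
and with $(g,h)=(0,0)$ if $L_n/\ell_n\to0$.
\end{corollary}

\begin{proof}
Off the diagonal $g_n\to0$, and $h_n=\int g^0(y/L_n)\rho_n(y)\dd y$. The first claim
follows because $g^0(0)=1$. For the second, the Cauchy-Schwarz inequality and
Lemma~\ref{kernel} give
\[
\int_{|y|\le r}\rho_n(y)\dd y\le\int_0^\infty e^{-v}
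\min\big\{1,\,C(r/\ell_n)^{d/2}(v\wedge1)^{-d/4}\big\}\dd v,
\]
which tends to zero when $r$ is any fixed multiple of $L_n$.
\end{proof}

Thus, if $\ell_n\ll L_n\ll1$, the population experiences balancing selection at full
strength with no environmental noise, whereas if $L_n\ll\ell_n$ it is asymptotically
neutral.

\begin{remark}
\citet[Section~8]{BEK} raise the question of obtaining an environmental noise that
is white in space. By Theorem~\ref{main}, no sequence of environments produces one
under the scaling~\eqref{scaling}, since $g$ is always bounded. We do not treat
scalings in which $\vs$ itself diverges. Nor do we claim pathwise uniqueness
for~\eqref{spde} when $d=1$.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}

The theorem is a consequence of the first part of Proposition~\ref{possible} and
the following two results. The statement about $\ow^n$ follows from that about $w^n$,
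since $|\la\ow-w,f\ra|\le\|Kf-f\|_1\to0$ for $f\in L^1$.

\begin{proposition}\label{identify}
Under the assumptions of Theorem~\ref{main}, the sequence $w^n$ is tight in
$D([0,\infty),\cM)$ and each of its limit points solves $\MP(g,h)$.
\end{proposition}

\begin{theorem}\label{unique}
Let $d\geq1$, let $g$ be the covariance of a centred field $\xi$, and let
$h:\IR^d\to[-1,1]$ be Borel. Any two solutions of $\MP(g,h)$ with the same initial law
have the same law.
\end{theorem}

We write $P_t=e^{t\nu\Delta}$, and $p_t$ for its kernel. Constants $C$, and those
implied by $O(\cdot)$, may depend on $d,R,\bar u,\vs$ and on a fixed test function,
but on nothing else unless this is indicated.

\subsection{Identifying the limit}

In this subsection we drop the index $n$ from $w^n$, $\lambda_n$ and $u_n$, and
$(\cF_t)$ is the filtration generated by the initial state, the events and the
environment. The generator of $(w_t,\zeta_t)$ is
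$\cL^{neu}+\sqrt\lambda\,\cL^{fsel}+\lambda\cL^{env}$, where
\begin{align*}
\cL^{neu}F&=\eps^{-3-d}\int\big\{\ow(z)F(\theta^+_zw,\zeta)
+(1-\ow(z))F(\theta^-_zw,\zeta)-F(w,\zeta)\big\}\dd z,\\
\cL^{fsel}F&=-\vs\,\eps^{-1-d}\int\zeta(z)b(\ow(z))
\big\{F(\theta^+_zw,\zeta)-F(\theta^-_zw,\zeta)\big\}\dd z,\\
\cL^{env}F&=\IE_\xi[F(w,\xi_n)]-F(w,\zeta),
\end{align*}
and $\IE_\xi$ averages over an independent copy of $\xi_n$. We only apply it to
integrals, against finite measures, of the quantities $w(y)$, $w(y)(1-w(y'))$ and
$\zeta(x)w(y)(1-w(y'))$. For fixed $n$ these jump at bounded rates, so the
associated martingale identities follow from Fubini's theorem.

\subsubsection*{Neutral part}

Let $f\in L^1\cap L^2$. An event at $z$ changes $\la w,f\ra$ by
$\kappa\eps^{1+d}K((1-w)f)(z)$ or by $-\kappa\eps^{1+d}K(wf)(z)$. Hence
\begin{equation}\label{linear}
\dd\la w_t,f\ra=\big\{\la w_t,\cA_nf\ra-c\sqrt\lambda\,\la\zeta_tb(\ow_t),Kf\ra\big\}\dd t
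+\dd\cN_t(f),
\end{equation}
where $\cN(f)$ is a martingale whose predictable quadratic variation grows at rate
\begin{equation}\label{qv}
\kappa^2\eps^{d-1}\int\Big\{\mathsf p\,\big[K((1-w_t)f)\big]^2
+(1-\mathsf p)\big[K(w_tf)\big]^2\Big\}\dd z\le\kappa^2\eps^{d-1}\|f\|_2^2 .
\end{equation}
Since $\cA_n$ is bounded on $L^1\cap L^2$, we may use the time-dependent test
function $f_r=k_{t-r}(x-\cdot)$. For $0<\delta\le t$ this gives
\begin{equation}\label{mild}
\ow_t(x)=k_\delta*w_{t-\delta}(x)
-c\sqrt\lambda\int_{t-\delta}^t\la\zeta_rb(\ow_r),Kf_r\ra\dd r+\cN,
\end{equation}
where, by~\eqref{qv} and Lemma~\ref{kernel},
\begin{equation}\label{mildvar}
\IE[\cN^2]\le\kappa^2\eps^{d-1}\int_0^\delta\|k_r\|_2^2\,\dd r\le C\sqrt\delta .
\end{equation}

Next we follow a pair of lineages at $y,y'\in\IR^d$. Events fall with intensity
$\eps^{-3-d}\dd t\,\dd z$, and each lineage in $B_n(z)$ is marked independently with
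probability $u$. If exactly one is marked, it jumps to a uniform point of $B_n(z)$.
If both are marked, the pair is killed. Let $\cK$ be the (bounded) generator of this
process, and let $q^x_v$ be its sub-probability law at time $v$, started from two
independent uniform points of $B_n(x)$.

Set $\Psi(w;y,y')=w(y)(1-w(y'))$. After a neutral event at $z$ that covers both
points, the expected value of $\Psi$ is
\[
(1-u)^2\Psi+u(1-u)\big\{\ow(z)(1-w(y'))+w(y)(1-\ow(z))\big\}.
\]
Together with the simpler case in which only one point is covered, this shows that
$\cL^{neu}\Psi=\cK\Psi$. The neutral heterozygosity
\[
H_v(w)(x)=\int\Psi(w;y,y')\,q^x_v(\dd y,\dd y')
\]
therefore satisfies
\begin{equation}\label{het}
H_0(w)=b(\ow),\qquad \partial_vH_v=\cL^{neu}H_v .
\end{equation}

\begin{lemma}\label{pair}
Each marginal of $q^x_v$ is bounded above by $k_v(y-x)\dd y$, and
\[
\big\|q_v^x-k_v(\cdot-x)\otimes k_v(\cdot-x)\big\|_{TV}\le C\sqrt v .
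\]
\end{lemma}

\begin{proof}
Suppose that, instead of being killed, the lineages jump to a common uniform point
and then move as one. Each is then a random walk with generator $\cA_n$, which proves
the first claim.

By~\eqref{het}, $H_v(w)(x)$ is the expectation of $b(\ow_v(x))$ for the process with
$\zeta\equiv0$ started from $w$. Taking $w\equiv\frac12$ and using~\eqref{mild}
and~\eqref{mildvar}, we find that the total mass of $q^x_v$ is
\[
4\IE[b(\ow_v(x))]=1-4\IE\big[(\ow_v(x)-\tfrac12)^2\big]\ge1-C\sqrt v .
\]
Let $\cK^0$ be the generator of two independent walks, and let $K_1$ and $K_2$ denote
$K$ acting on the first and second variable. Then
\[
(\cK-\cK^0)\phi(y,y')=\eps^{-3-d}u^2\int_{B_n(y)\cap B_n(y')}
\big\{\phi(y,y')-K_1\phi(z,y')-K_2\phi(y,z)\big\}\dd z,
\]
which is bounded by $3\|\phi\|_\infty$ times the killing rate at $(y,y')$. By
Duhamel's formula,
\[
q^x_v-q_0^xe^{v\cK^0}=\int_0^vq^x_r(\cK-\cK^0)e^{(v-r)\cK^0}\dd r .
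\]
The total variation of the right hand side is at most three times the probability of
being killed by time $v$, which we have just bounded by $C\sqrt v$.
\end{proof}

\subsubsection*{Fluctuating part}

Since $\theta_z^+w-\theta_z^-w=u\ind_{B_n(z)}$, we have
\[
\Psi(\theta^+_zw;y,y')-\Psi(\theta^-_zw;y,y')
=u\ind_{B_n(z)}(y)\big(1-\theta^+_zw(y')\big)-u\ind_{B_n(z)}(y')\,\theta_z^-w(y).
\]
Put $J=K(\zeta b(\ow))$. As $|\theta^\pm_zw-w|\le u$, it follows that
\[
\cL^{fsel}\Psi=-c\big\{J(y)(1-w(y'))-J(y')w(y)\big\}+O(\eps).
\]
In particular $|\cL^{fsel}H_v|\le C$. Moreover, by Lemma~\ref{pair} and the identity
$k_v*w=P^n_v\ow$,
\begin{equation}\label{Happrox}
\begin{aligned}
H_v(w)&=b(P^n_v\ow)+O(\sqrt v),\\
\cL^{fsel}H_v(w,\zeta)&=-c\,(k_v*J)\,b'(P^n_v\ow)+O(\eps+\sqrt v),
\end{aligned}
\end{equation}
uniformly in $x$, $w$ and $\zeta$.

The classical correction to $\la w,f\ra$ is $-c\lambda^{-1/2}\la\zeta b(\ow),Kf\ra$.
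Using it would require us to control the action of $\cL^{neu}$ on $b(\ow)$, which is
not bounded uniformly in $n$. We avoid this by replacing $b(\ow)$ with the neutral
heterozygosity at the next change of environment.

\begin{lemma}\label{corrector}
Let $(f_r)_{r\ge0}$ be deterministic and piecewise continuous in $L^1$, with
$\|f_r\|_1\le1$. Define
\[
U_t(w,\zeta)=-c\sqrt\lambda\int_t^\infty e^{-\lambda(r-t)}\la\zeta H_{r-t}(w),Kf_r\ra\dd r,
\qquad \cB_t=\sqrt\lambda\,\cL^{fsel}U_t .
\]
Then $|U_t|\le c\lambda^{-1/2}$ and $|\cB_t|\le C$. Moreover $U_t(w_t,\zeta_t)-Y_t$ is a
martingale, where
\[
Y_t=\int_0^t\big\{c\sqrt\lambda\,\la\zeta_rb(\ow_r),Kf_r\ra+\cB_r(w_r,\zeta_r)\big\}\dd r .
\]
\end{lemma}

\begin{proof}
The bounds follow from $|H_v|\le1$ and $|\cL^{fsel}H_v|\le C$. Since $U_t$ is linear in
$\zeta$ and $\xi_n$ is centred, $\cL^{env}U_t=-U_t$. By~\eqref{het},
\[
\partial_tU_t=c\sqrt\lambda\,\la\zeta b(\ow),Kf_t\ra+\lambda U_t-\cL^{neu}U_t .
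\]
Therefore $(\partial_t+\cL^{neu}+\sqrt\lambda\,\cL^{fsel}+\lambda\cL^{env})U_t$ is exactly
the integrand in $Y$.
\end{proof}

The lemma also yields the continuity estimate needed for the nonlinear terms. For
$\delta\in(0,1]$ and $t\ge\delta$, write
\[
\tw_t=P_\delta w_{t-\delta}.
\]

\begin{proposition}\label{continuity}
Let $\varpi_n$ be probability measures on $\IR^d$ with $\int|y|\varpi_n(\dd y)\to0$. Then
\[
\limsup_{n\to\infty}\ \sup_{t\ge\delta,\,x\in\IR^d}\
\int\IE\big|\ow_t(x+y)-\tw_t(x)\big|\,\varpi_n(\dd y)\le C\delta^{1/4}.
\]
\end{proposition}

This is proved in Appendix~\ref{app continuity}.

\subsubsection*{Proof of Proposition~\ref{identify}}

Fix $f\in C_c^\infty$ with $\|f\|_1\le1$ and take $f_r\equiv f$ in
Lemma~\ref{corrector}, so that $U$ and $\cB$ do not depend on time.
Adding~\eqref{linear}, we see that
\begin{multline}\label{Mn}
M^n_t=\la w_t,f\ra-\la w_0,f\ra+U(w_t,\zeta_t)-U(w_0,\zeta_0)\\
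-\int_0^t\big\{\la w_r,\cA_nf\ra+\cB(w_r,\zeta_r)\big\}\dd r
\end{multline}
is a martingale. By Taylor's theorem $\|\cA_nf-\nu\Delta f\|_1\to0$, and so
$|M^n_t|\le C(1+t)$.

\medskip\noindent\emph{Quadratic variation and tightness.}
Write $\dd\la M^n\ra_t=(S^{env}_t+S^{rep}_t)\dd t$, separating the jumps of the
environment from those due to reproduction. Since $\IE_\xi[U(w,\xi_n)]=0$,
\[
S_t^{env}=\lambda\IE_\xi[U(w_t,\xi_n)^2]+\lambda U(w_t,\zeta_t)^2\le C .
\]
An event at $z$ changes $\Psi(w;y,y')$ by at most
$u\ind_{B_n(z)}(y)+u\ind_{B_n(z)}(y')$. By the bound on the marginals in
Lemma~\ref{pair}, it therefore changes $U$ by at most
$C\lambda^{-1/2}\eps^{1+d}(\rho_n*|Kf|)(z)$. The square of this, integrated against
$\eps^{-3-d}\dd z$, is at most $C\lambda^{-1}$. By the Cauchy-Schwarz inequality,
$S^{rep}_t$ differs from the left hand side of~\eqref{qv} by $O(\lambda^{-1/2})$. Using
the smoothness of $f$ and~\eqref{parent}, we obtain
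\begin{equation}\label{Srep}
S^{rep}_t=\gamma\big\la b(\ow_t)-\vs_n\zeta_t\,bb'(\ow_t),f^2\big\ra+O(\eps+\lambda^{-1/2}).
\end{equation}

Thus $\la w_t,f\ra+U(w_t,\zeta_t)$ is uniformly bounded, and its increment over an
interval of length $r\le1$ starting at any bounded stopping time has second moment at
most $Cr$. It is tight by the criterion of \citet{Ald}. Since $U$ and the jumps of
$\la w_t,f\ra$ tend to zero uniformly, $\la w_t,f\ra$ is tight with continuous limit
points. Countably many such $f$ generate the topology of the compact space $\cM$, so
the same is true of $w^n$.

\medskip\noindent\emph{Averaging.}
Fix $\delta\in(0,1]$, and write $X_t\approx X'_t$ if
$\limsup_n\sup_{t\ge\delta}\IE|X_t-X_t'|\le C\delta^{1/4}$. We insert~\eqref{Happrox}
into the definitions of $U$ and $\cB$. Up to errors $O(\eps+\lambda^{-1/2})$, this
expresses $\sqrt\lambda\,U$ and $\cB$ as, respectively,
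\begin{gather*}
-c\int_0^\infty\lambda e^{-\lambda v}\la\zeta\,b(P^n_v\ow),f\ra\dd v,\\
c^2\int_0^\infty\lambda e^{-\lambda v}
\big\la\zeta\,\big[(Kk_v)*(\zeta b(\ow))\big]\,b'(P^n_v\ow),f\big\ra\dd v .
\end{gather*}
Apply Proposition~\ref{continuity} with $\varpi_n$ equal to the point mass at zero, to
$\rho_n(y)\dd y$, and to $\int_0^\infty\lambda e^{-\lambda v}P^n_v(0,\dd y)\dd v$. In
these expressions and in~\eqref{Srep}, it allows us to replace every value of $\ow_t$
in the integrand at $x$ by $\tw_t(x)$. As all the quantities involved are bounded,
\begin{equation}\label{frozen}
\begin{aligned}
\cB(w_t,\zeta_t)&\approx c^2\big\la\zeta_t\,(\rho_n*\zeta_t)\,bb'(\tw_t),f\big\ra,\\
S^{env}_t&\approx c^2\IE_\xi\big[\la\xi_nb(\tw_t),f\ra^2\big]+c^2\la\zeta_tb(\tw_t),f\ra^2,\\
S^{rep}_t&\approx\gamma\big\la b(\tw_t)-\vs_n\zeta_t\,bb'(\tw_t),f^2\big\ra .
\end{aligned}
\end{equation}

Each right hand side has the form $\Theta_n(w_{t-\delta},\zeta_t)$ with
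$|\Theta_n|\le C$. Put
$Z_t=\Theta_n(w_{t-\delta},\zeta_t)-\IE_\xi[\Theta_n(w_{t-\delta},\xi_n)]$. Let
$\delta\le r\le t$ and $r'=r\vee(t-\delta)$. Both $Z_r$ and $w_{t-\delta}$ are
$\cF_{r'}$-measurable and, given $\cF_{r'}$, the environment is resampled in $(r',t]$
with probability $1-e^{-\lambda(t-r')}$. Hence
\[
|\IE[Z_rZ_t]|\le Ce^{-\lambda((t-r)\wedge\delta)},
\]
and $\int_\delta^tZ_r\dd r\to0$ in $L^2$. After integration in time we may therefore
average the right hand sides of~\eqref{frozen} over the environment. This removes the
term containing $\vs_n$, whether or not $\vs_n\to0$. The first line becomes
$\beta_f(\tw_t)$ and the sum of the other two becomes $\sigma_f(\tw_t)$, both computed
with $(g_n,h_n)$ in place of $(g,h)$.

By the Arzel\`a-Ascoli theorem, the families $\{f\,bb'(P_\delta w):w\in\cM\}$ and
$\{fb(P_\delta w)\otimes fb(P_\delta w):w\in\cM\}$ are relatively compact in $L^1$, so
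the convergence in~\eqref{weakstar} is uniform on them. We conclude that
\begin{multline}\label{close}
\limsup_{n\to\infty}\IE\bigg[\Big|\int_0^t\big\{\cB(w_r,\zeta_r)-\beta_f(P_\delta w_r)\big\}\dd r\Big|\\
+\Big|\la M^n\ra_t-\int_0^t\sigma_f(P_\delta w_r)\dd r\Big|\bigg]\le C(1+t)\delta^{1/4}.
\end{multline}

\medskip\noindent\emph{Passage to the limit.}
For a path $w$, let $V^\delta_t=\int_0^t\sigma_f(P_\delta w_r)\dd r$ and
\[
M^\delta_t=\la w_t,f\ra-\la w_0,f\ra
-\int_0^t\big\{\la w_r,\nu\Delta f\ra+\beta_f(P_\delta w_r)\big\}\dd r .
\]
These functionals on $D([0,\infty),\cM)$ are bounded, and continuous at continuous
paths. Let $r<t$, and let $\Xi$ be a continuous function, bounded by one, of the values
of the path at finitely many times in $[0,r]$. Since $M^n$ and $(M^n)^2-\la M^n\ra$ are
martingales, \eqref{Mn} and~\eqref{close} show that, under the law of any limit point,
\[
\big|\IE[(M^\delta_t-M^\delta_r)\Xi]\big|
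+\big|\IE\big[\big((M^\delta_t)^2-V^\delta_t-(M^\delta_r)^2+V_r^\delta\big)\Xi\big]\big|
\le C(1+t)^2\delta^{1/4}.
\]
For every $w\in\cU$, $P_\delta w\to w$ almost everywhere as $\delta\to0$. By bounded
convergence, the limit point solves $\MP(g,h)$. \qed

\subsection{Uniqueness for the limiting equation}

We now prove Theorem~\ref{unique}. Call a finite signed measure on $(\IR^d)^k$
\emph{admissible} if all the one-point marginals of its total variation are absolutely
continuous. Such a measure may charge diagonals. A \emph{polynomial} of degree at most
$N$ is an expression
\[
F(w)=\sum_{k=0}^N\int w(x_1)\cdots w(x_k)\,\mu_k(\dd x)
\]
with admissible coefficients $\mu_k$, and we write $|F|=\sum_k\|\mu_k\|_{TV}$. By
admissibility $F(w)=\lim_{\delta\to0}F(P_\delta w)$, so $F$ defines a Borel function on
$\cM$. Polynomials include all products of functions $\la w,f\ra$, and so they
determine laws on $\cM$.

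Let $D^jF(w)[\eta_1,\dots,\eta_j]$ be the $j$th derivative of $F$ in the bounded Borel
directions $\eta_1,\dots,\eta_j$.

\begin{definition}
A nonnegative admissible measure $m$ on $(\IR^d)^j$ \emph{dominates} $D^jF$ if
\[
\big|D^jF(w)[\eta_1,\dots,\eta_j]\big|\le\int\prod_{l=1}^j|\eta_l(x_l)|\,m(\dd x)
\]
for all $w\in\cU$ and all bounded Borel $\eta_1,\dots,\eta_j$. Let $[F]_j$ be the
infimum of the masses of such measures, and set $\|F\|=[F]_1+[F]_2+[F]_3$.
\end{definition}

A suitable sum of marginals of the $|\mu_k|$ dominates $D^jF$, so $\|F\|<\infty$. By
averaging over permutations we may always take $m$ to be symmetric. Note also that
\begin{equation}\label{osc}
|F(w)-F(w')|\le\|F\|,\qquad w,w'\in\cU,
\end{equation}
so that $\|\cdot\|$ is a norm modulo constants.

\subsubsection*{A perturbation formula}

The part of the generator of~\eqref{spde} that is due to the environment is
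\[
\cG F(w)=c^2DF(w)[h\,bb'(w)]+c^2\,\IE_\xi\big[D^2F(w)[\xi b(w),\xi b(w)]\big],
\]
where $\IE_\xi$ now averages over the field $\xi$ of Theorem~\ref{unique}. For $t>0$,
let $\cP_tF(w)=F(P_tw)$ and
\begin{multline}\label{Ct}
\cC_tF(w)=\gamma\sum_{k=2}^N\sum_{1\le i<j\le k}\int\mu_k(\dd x)\prod_{l\ne i,j}P_tw(x_l)\\
\times\int p_t(x_i-z)p_t(x_j-z)\big(w(z)-w(z)^2\big)\dd z .
\end{multline}
Both are polynomials of degree at most $N$. Recalling that $\gamma=0$ unless $d=1$, we
have
\[
|\cP_tF|\le|F|,\qquad|\cC_tF|\le C_Nt^{-1/2}|F|,\qquad\sup_{\cU}|\cG F|\le C_N|F| ,
\]
where $C_N$ depends on $N$. Define
\[
T_tF=\cP_tF+\sum_{i\ge1}\int_{\{t_1,\dots,t_i>0,\ t_1+\dots+t_i<t\}}
\cP_{t-t_1-\dots-t_i}\,\cC_{t_i}\cdots\cC_{t_1}F\ \dd t_1\cdots\dd t_i .
\]
The coefficients of the $i$th term have total variation at most
$(C_N\sqrt{\pi t})^i|F|/\Gamma(1+i/2)$. Hence the series converges, and $T_tF$ is a
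polynomial of degree at most $N$. The operator $T_t$ does not depend on $g$ or $h$. It
is the neutral moment semigroup that underlies the duality of \citet{Shi}.

\begin{lemma}\label{duhamel}
If $w$ solves $\MP(g,h)$, $F$ is a polynomial and $\Lambda\ge0$, then
\begin{multline}\label{duh1}
\IE[F(w_t)]=e^{-\Lambda t}\IE[\cP_tF(w_0)]\\
+\int_0^te^{-\Lambda(t-r)}\IE\big[\cC_{t-r}F(w_r)+(\Lambda+\cG)\cP_{t-r}F(w_r)\big]\dd r,
\end{multline}
and
\begin{equation}\label{duh2}
\IE[F(w_t)]=e^{-\Lambda t}\IE[T_tF(w_0)]
+\int_0^te^{-\Lambda(t-r)}\IE\big[(\Lambda+\cG)T_{t-r}F(w_r)\big]\dd r .
\end{equation}
\end{lemma}

\begin{proof}
Since $w$ is bounded, the usual truncation in space and discretisation in time extend
the martingale problem to the test functions $p_{t+\delta-r}(x-\cdot)$, $r\le t$, for
any $\delta>0$. Thus $P_{t+\delta-r}w_r(x)$ is a bounded continuous semimartingale with
drift $c^2P_{t+\delta-r}(h\,bb'(w_r))(x)$, and its covariations are found by polarising
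$\sigma_f$. Apply It\^o's formula to $e^{\Lambda r}\prod_{l\le k}P_{t+\delta-r}w_r(x_l)$,
take expectations, integrate against $\mu_k$ and sum over $k$. The result
is~\eqref{duh1} with $F(P_\delta w_t)$ on the left, and with the subscripts of $\cP$ and
$\cC$ increased by $\delta$. The integrand is bounded by a multiple of
$1+(t-r)^{-1/2}$, so we may let $\delta\to0$ by dominated convergence.

Now apply~\eqref{duh1} to the term $\IE[\cC_{t-r}F(w_r)]$ on its own right hand side,
and iterate. The degree never exceeds $N$, so the remainder containing $i$ factors
$\cC$ is at most $(C_N\sqrt{\pi t})^i|F|/\Gamma(1+i/2)$, which tends to zero. Summing
the other terms gives~\eqref{duh2}.
\end{proof}

The constants $C_N$ play no further role. The next two lemmas are uniform in the degree.

\subsubsection*{Neutral part}

\begin{lemma}\label{contraction}
For every polynomial $F$, $t>0$ and $j\ge1$, we have $[T_tF]_j\le[F]_j$.
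\end{lemma}

\begin{proof}
Let $\eta_0,\dots,\eta_j\in\cU$ have sum at most one. Run the model of
Definition~\ref{model} with $\xi_n\equiv0$ and with $j+2$ types, of initial frequencies
$\eta_0,\dots,\eta_j$ and $1-\sum_i\eta_i$, letting the offspring in each event inherit
the type of a single uniformly chosen parent. The total frequency of any set of types
is then a copy of the two-type process with $\xi_n\equiv0$. By
Proposition~\ref{identify}, these processes are tight with continuous limit points, and
hence are jointly tight. A joint limit point provides $\cM$-valued processes
$X^0,\dots,X^j$, with $X^i_0=\eta_i$, such that $X^S=\sum_{i\in S}X^i$ solves $\MP(0,0)$
for every $S\subset\{0,\dots,j\}$. By~\eqref{duh2} with $\cG=0$ and $\Lambda=0$,
\begin{equation}\label{rep}
\IE[F(X^S_t)]=T_tF(\eta^S),\qquad\text{where }\eta^S=\sum_{i\in S}\eta_i .
\end{equation}

Let $m$ be a symmetric measure that dominates $D^jF$. We claim that
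\begin{equation}\label{negcor}
\IE\int\prod_{l=1}^jX^l_t(x_l)\,m(\dd x)\le\int\prod_{l=1}^jP_t\eta_l(x_l)\,m(\dd x).
\end{equation}
To see this, consider the alternating sum
$\sum_{S\subset\{1,\dots,j\}}(-1)^{j-|S|}\Phi(X_r^S)$ for a polynomial $\Phi$. It
vanishes if $\Phi$ has degree less than $j$. If $\Phi$ is homogeneous of degree $j$ with
coefficient $\mu$, it equals $\sum_\pi\int\prod_lX_r^{\pi(l)}(x_l)\mu(\dd x)$, where
$\pi$ runs over the permutations of $\{1,\dots,j\}$. Take
$\Phi(w)=\int\prod_lw(x_l)m(\dd x)$. By~\eqref{Ct}, $\cC_{t-r}\Phi$ is a polynomial of
degree at most $j-1$ minus a homogeneous polynomial of degree $j$ with a nonnegative
coefficient. Its alternating sum is therefore nonpositive. Writing~\eqref{duh1} for
$\Phi$ and each $X^S$, with $\cG=0$ and $\Lambda=0$, and taking the alternating sum, we
obtain $j!$ times~\eqref{negcor}.

By~\eqref{rep} and the fundamental theorem of calculus,
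\begin{multline*}
\sum_{S\subset\{1,\dots,j\}}(-1)^{j-|S|}T_tF(\eta_0+\eta^S)\\
=\IE\int_{[0,1]^j}D^jF\Big(X^0_t+\sum_{l=1}^jr_lX^l_t\Big)[X^1_t,\dots,X^j_t]\,
\dd r_1\cdots\dd r_j .
\end{multline*}
The derivative is evaluated at a function with values in $[0,1]$. By domination
and~\eqref{negcor}, the modulus of this expression is at most
$\int\prod_l\eta_l(x_l)\,m_t(\dd x)$, where $m_t=m*p_t^{\otimes j}$.

Now take $\eta_0=w$ with $\sup w<1$, and let $\eta_1,\dots,\eta_j$ be any bounded
nonnegative Borel functions. Apply the last bound to $r\eta_1,\dots,r\eta_j$ for small
$r$, divide by $r^j$ and let $r\to0$. Since $T_tF$ is a polynomial, we get
\[
\big|D^jT_tF(w)[\eta_1,\dots,\eta_j]\big|\le\int\prod_{l=1}^j|\eta_l(x_l)|\,m_t(\dd x).
\]
This extends to all $w\in\cU$ by continuity in the supremum norm, and to signed
$\eta_l$ by splitting them into positive and negative parts. Thus $m_t$, which is
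admissible and has the same mass as $m$, dominates $D^jT_tF$.
\end{proof}

\subsubsection*{Fluctuating part}

We approximate $\cG$ by the generator of a jump process. For $\tau>0$, let
\[
\varphi_x(v)=v+\sqrt{2\tau}\,c\,\xi(x)b(v)+\tau c^2h(x)\,bb'(v).
\]
There is a $\tau_0\in(0,1]$, depending only on $c$, such that $\varphi_x'\ge0$ on $[0,1]$
whenever $\tau\le\tau_0$. Since $\varphi_x$ fixes $0$ and $1$, it then maps $[0,1]$ to
itself. Put $w^\tau(x)=\varphi_x(w(x))$ and
\[
Q_\tau F(w)=\IE_\xi[F(w^\tau)].
\]
This is again a polynomial. Indeed, its coefficients are obtained from those of $F$ by
multiplying by bounded functions and repeating coordinates, and both operations preserve
admissibility.

\begin{lemma}\label{step}
There is a constant $C_*$, depending only on $c$, such that for every polynomial $F$
and every $\tau\le\tau_0$,
\[
\|Q_\tau F\|\le(1+C_*\tau)\|F\|,\qquad
\sup_{\cU}|Q_\tau F-F-\tau\cG F|\le C_*\tau^{3/2}\|F\| .
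\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $c$. We have $|w^\tau-w|\le C\sqrt\tau$, and
the segment from $w$ to $w^\tau$ lies in $\cU$. By Taylor's theorem,
\[
F(w^\tau)-F(w)=DF(w)[w^\tau-w]+\tau c^2D^2F(w)[\xi b(w),\xi b(w)]+O(\tau^{3/2}\|F\|).
\]
Since $\xi$ is centred, taking expectations gives the second bound.

For the first, write $\varphi'$, $\varphi''$, $\varphi'''$ for the functions of $x$
obtained by evaluating the derivatives of $\varphi_x$ at $w(x)$. Then $\varphi'\ge0$ and
\[
\varphi'=1+\sqrt{2\tau}\,c\,\xi\,b'(w)+O(\tau),\qquad
\varphi''=-2\sqrt{2\tau}\,c\,\xi+O(\tau),\qquad\varphi'''=O(\tau).
\]
By the chain rule, with all derivatives of $F$ evaluated at $w^\tau$,
\begin{align*}
DQ_\tau F(w)[\eta_1]&=\IE_\xi\big[DF[\varphi'\eta_1]\big],\\
D^2Q_\tau F(w)[\eta_1,\eta_2]
&=\IE_\xi\big[D^2F[\varphi'\eta_1,\varphi'\eta_2]+DF[\varphi''\eta_1\eta_2]\big],\\
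D^3Q_\tau F(w)[\eta_1,\eta_2,\eta_3]
&=\IE_\xi\Big[D^3F[\varphi'\eta_1,\varphi'\eta_2,\varphi'\eta_3]
+DF[\varphi'''\eta_1\eta_2\eta_3]\\
&\qquad\qquad+\sum_{\text{cyclic}}D^2F[\varphi''\eta_1\eta_2,\varphi'\eta_3]\Big].
\end{align*}
Let $m_j$ dominate $D^jF$, for $j=1,2,3$. There are three kinds of term.

First, since $\varphi'\ge0$ and $m_j$ does not depend on the point at which $D^jF$ is
evaluated, the leading term of $D^jQ_\tau F$ is bounded in modulus by
\[
\int\IE_\xi\Big[\prod_{l=1}^j\varphi'(x_l)\Big]\prod_{l=1}^j|\eta_l(x_l)|\,m_j(\dd x)
\le(1+C\tau)\int\prod_{l=1}^j|\eta_l(x_l)|\,m_j(\dd x).
\]
Here the terms of order $\sqrt\tau$ have vanished because $\xi$ is centred.

Second, the term containing $\varphi'''$ is bounded by
$C\tau\int|\eta_1\eta_2\eta_3|\,\dd m_1$.

Third, consider $\IE_\xi\big[D^2F(w^\tau)[\varphi''\eta_1\eta_2,\varphi'\eta_3]\big]$.
Replacing $\varphi''$ by $-2\sqrt{2\tau}\,c\,\xi$ and $\varphi'$ by $1$ changes it by at
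most
\[
C\tau\int|\eta_1\eta_2|(x_1)\,|\eta_3|(x_2)\,m_2(\dd x).
\]
By the mean value theorem, then replacing $w^\tau$ by $w$ changes it by at most
\[
C\tau\int|\eta_1\eta_2|(x_1)\,|\eta_3|(x_2)\,m_3(\dd x).
\]
What remains is the expectation of a linear function of $\xi$, which is zero. The same
argument bounds $\IE_\xi\big[DF(w^\tau)[\varphi''\eta_1\eta_2]\big]$ by
\[
C\tau\int|\eta_1\eta_2|\,\dd m_1+C\tau\int|\eta_1\eta_2|(x_1)\,m_2(\dd x).
\]

Each bound of the second or third kind is $C\tau$ times the integral of
$\prod_l|\eta_l(x_l)|$ against the image of some $m_i$ under a map that repeats,
permutes or omits coordinates. Such an image is admissible, has the same mass as $m_i$,
and does not depend on $w$. Taking infima gives
$[Q_\tau F]_j\le[F]_j+C\tau\|F\|$ for $j=1,2,3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $w$ and $w'$ be solutions with the same initial law, and set
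\[
\mathfrak d=\sup\Big\{e^{-(C_*+1)t}\,\big|\IE[F(w_t)]-\IE[F(w'_t)]\big|\ :\
t>0,\ \|F\|\le1\Big\},
\]
where $F$ ranges over polynomials of all degrees. By~\eqref{osc}, $\mathfrak d\le1$.

Let $\|F\|\le1$ and $\tau\le\tau_0$. By Lemmas~\ref{contraction} and~\ref{step}, for
$r<t$ the function $(\tau^{-1}+\cG)T_{t-r}F$ is uniformly within $C_*\sqrt\tau$ of
$\tau^{-1}Q_\tau T_{t-r}F$, and $\|Q_\tau T_{t-r}F\|\le1+C_*\tau$. Apply~\eqref{duh2} with
$\Lambda=1/\tau$ to both solutions and subtract. The initial terms cancel, leaving
\[
\big|\IE[F(w_t)]-\IE[F(w'_t)]\big|
\le\int_0^te^{-(t-r)/\tau}\Big\{\frac{1+C_*\tau}{\tau}\,\mathfrak d\,e^{(C_*+1)r}
+2C_*\sqrt\tau\Big\}\dd r .
\]
Multiplying by $e^{-(C_*+1)t}$ and taking the supremum, we find that
\[
\mathfrak d\le\frac{1+C_*\tau}{1+(C_*+1)\tau}\,\mathfrak d+2C_*\tau^{3/2},
\]
that is, $\mathfrak d\le2C_*\big(1+(C_*+1)\tau\big)\sqrt\tau$. Letting $\tau\to0$ gives
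$\mathfrak d=0$.

Thus, for every initial law, all solutions have the same one-dimensional distributions.
This implies that they have the same finite-dimensional distributions, by the argument
of \citet[Theorem~4.4.2]{EK}. That argument uses only the fact that a solution, shifted
by a time $r$ and reweighted by a bounded positive function of its past up to $r$, is
again a solution.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{continuity}}\label{app continuity}

Fix $x$ and $t\ge\delta$. We apply Lemma~\ref{corrector} with
$f_r=k_{t-r}(x-\cdot)$ for $r\le t$ and $f_r=0$ for $r>t$. Then $U_t=0$, and so, for
$r\le t$,
\[
\big|\IE[Y_t-Y_r\mid\cF_r]\big|=|U_r(w_r,\zeta_r)|\le c\lambda^{-1/2}.
\]
The derivative $\dot Y_r$ is $\cF_r$-measurable and bounded by $C\sqrt\lambda$. Therefore
\[
\IE\big[(Y_t-Y_{t-\delta})^2\big]
=2\int_{t-\delta}^t\IE\big[\dot Y_r\,\IE[Y_t-Y_r\mid\cF_r]\big]\dd r\le C\delta .
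\]
Since $|\cB_r|\le C$, the selection term in~\eqref{mild} differs from
$-(Y_t-Y_{t-\delta})$ by at most $C\delta$. Combining this with~\eqref{mildvar}, we
obtain, uniformly in $n$,
\[
\IE\big[|\ow_t(x)-k_\delta*w_{t-\delta}(x)|^2\big]\le C\sqrt\delta .
\]
The function $\tw_t=p_\delta*w_{t-\delta}$ has Lipschitz constant at most
$C\delta^{-1/2}$. Hence
\[
\IE\big|\ow_t(x+y)-\tw_t(x)\big|\le C\delta^{1/4}+\|k_\delta-p_\delta\|_1+C\delta^{-1/2}|y| .
\]
Integrating against $\varpi_n(\dd y)$ and using Lemma~\ref{kernel} completes the proof.
\qed

\section{Estimates for a single lineage}

\begin{lemma}\label{kernel}
For all $t>0$ and all $n$,
\[
\|k_t\|_2^2\le C(\eps^2+t)^{-d/2}\le C\eps^{1-d}t^{-1/2}.
\]
Moreover, for each fixed $t>0$, $\|k_t-p_t\|_1\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of the uniform distribution on the ball of
radius $R$ about the origin. It is real and square integrable, and for some $c_0>0$,
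\[
\kappa(1-\chi(\omega)^2)\ge c_0(|\omega|^2\wedge1),\qquad
\kappa(1-\chi(\omega)^2)=\nu|\omega|^2+O(|\omega|^4).
\]
The Fourier transform of $k_t$ is
\[
\widehat k_t(\omega)=\chi(\eps\omega)\exp\big(-\kappa t\eps^{-2}(1-\chi(\eps\omega)^2)\big).
\]
On $\{|\omega|\le1/\eps\}$ it is bounded by $e^{-c_0t|\omega|^2}$, so this region
contributes at most $C\min(\eps^{-d},t^{-d/2})$ to $\|\widehat k_t\|_2^2$. The complement
contributes at most $C\eps^{-d}e^{-2c_0t/\eps^2}$. Both quantities are bounded by
$C(\eps^2+t)^{-d/2}$, which proves the first claim.

For fixed $t$, the second contribution tends to zero, and
$\widehat k_t(\omega)\to e^{-\nu t|\omega|^2}$ pointwise. By dominated convergence,
$k_t\to p_t$ in $L^2$. As these are probability densities, Scheff\'e's lemma gives
convergence in $L^1$.
\end{proof}

\end{document}
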